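\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\omt}{\Omega_T}
\newcommand{\io}{\int_\Omega}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Wo}{W^{1,2}_0(\Omega)}
\newcommand{\Wm}{W^{-1,2}(\Omega)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title[Uniqueness and singularities in a crystal surface model]{Uniqueness and formation of singular measures in a continuum model for a crystal surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the initial boundary value problem for the crystal surface model $\partial_tu=\Delta(\Delta u)^{-3}$. Liu and Xu constructed weak solutions with $\Delta u=1/\rho+\nu$, where $\nu$ is a singular measure, and obtained uniqueness among those with $\nu=0$. We prove uniqueness without this restriction, and we show that $\rho$ solves $\partial_t\rho+\rho^2\Delta^2\rho^3=0$ in every dimension, which they left open. We then prove that singularities do form. In any domain, if the initial Dirichlet energy is large compared with the initial free energy, then $\Delta u$ fails to be square integrable on a finite time interval. In one dimension, and for radial data in every dimension, it acquires a Dirac mass or a spherical layer, even when the data are smooth. In dimensions up to three the singularities disappear after a finite time.
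\end{abstract}
\maketitle

\section{Introduction}
\subsection{The problem and its physical background}
Throughout, $\Omega\subset\mathbb{R}^N$ is a bounded domain of class $C^2$, $\omt=\Omega\times(0,T)$, and $\Sigma_T=\partial\Omega\times(0,T)$. We study the problem
\begin{align}
\partial_tu&=\Delta(\Delta u)^{-3}&&\text{in }\omt,\label{p1}\\
u=b_0,\quad\Delta u&=b_1&&\text{on }\Sigma_T,\label{p2}\\
u(\cdot,0)&=u_0&&\text{in }\Omega,\label{p3}
\end{align}
under the hypotheses of Liu and Xu \cite{LX}, with the compatibility conditions written out:
\begin{enumerate}
\item[(H1)] $b_0\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$;
\item[(H2)] $b_1\in W^{2,2}(\Omega)\cap L^\infty(\Omega)$ has a positive lower bound;
\item[(H3)] $u_0\in W^{2,2}(\Omega)$, $\Delta u_0$ has a positive lower bound, $(\Delta u_0)^{-3}\in W^{2,2}(\Omega)$, and $u_0=b_0$, $(\Delta u_0)^{-3}=b_1^{-3}$ on $\partial\Omega$.
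\end{enumerate}
Formally, $\rho=1/\Delta u$ satisfies
\begin{equation}\label{slope}
\partial_t\rho+\rho^2\Delta^2\rho^3=0\ \text{ in }\omt,\qquad \rho=1/b_1,\ \ \Delta\rho^3=0\ \text{ on }\Sigma_T.
\end{equation}
For $N=1$ this is the equation of Al Hajj Shehadeh, Kohn and Weare \cite{AKW} for a monotone train of steps. There $x$ is the height, $\rho$ is the slope, and $\partial_xu$ is the position of the step at height $x$. A Dirac mass in $\partial_x^2u$ is therefore a flat facet inside the train.

Gao, Liu and J.~Lu \cite{GLL} constructed almost everywhere positive solutions of the slope equation on the circle. Liu and Xu \cite{LX} solved \eqref{p1}--\eqref{p3} in all dimensions, allowing $\Delta u$ to contain a singular measure $\nu$. Their uniqueness statement requires $\nu=0$, and in general they obtain \eqref{slope} only as an inequality; see also the discussion in \cite{X}. On the circle, Gao, Liu, X.~Y.~Lu and Xu \cite{GLLX} solved the equation as the $L^2$ gradient flow of a convex functional, and \cite{GLLu} treats a related exponential model in the same spirit. The example of a singular measure in \cite{GLLX} is stationary, so its Dirac mass is present from the outset. Periodic data that are close to a constant in the Wiener algebra produce no singularity \cite{GM}; see also \cite{FGMP}. As far as we know, it has not been decided whether $\nu$ can arise from smooth data, or even whether $\rho$ can reach zero.

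The function $w=\rho^3$ formally solves $\partial_tw+3w^{n}\Delta^2w=0$ with $n=4/3$. For $N=1$ this is the modified lubrication equation, for which the asymptotics and computations of Bertozzi \cite{Be} indicate finite-time touchdown when $n<3/2$. For the thin film equation $\partial_tw+\partial_x(w^n\partial_x^3w)=0$, finite-time rupture was proved under boundary forcing for $n<1/2$ in \cite{BBD}, and recently without forcing for $0<n<1$ by Hilder and Jansen \cite{HJ}, who perturb a touchdown profile. Our argument uses no profile, and it also gives information on the solution after touchdown.

\subsection{A priori estimates}
We first describe the equilibrium. Put $V=W^{2,2}(\Omega)\cap\Wo$. Let $G$ be the harmonic function with $G-b_1^{-3}\in V$. Then $0<g_0\le G\le g_1$, where $g_0$ and $g_1$ are the essential infimum and supremum of $b_1^{-3}$. Define $h_\infty$ and $u_\infty$ by
\[
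h_\infty=G^{-1/3},\qquad \Delta u_\infty=h_\infty,\qquad u_\infty-b_0\in\Wo .
\]
We always write
\[
w=\rho^3,\qquad h=1/\rho,\qquad \mu=\Delta u,\qquad v=\Delta w .
\]
The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and $\|\cdot\|_{-1}$ is the norm on $\Wm$ dual to $\|\nabla\cdot\|_2$. Constants called $c$ depend only on $\Omega$, $g_0$, $g_1$. The free energy is
\begin{equation}\label{energy}
\E=\io\Big(\frac12\rho^2-\frac32G^{2/3}\Big)dx+\io G\,d\mu .
\end{equation}
Its value for $u_0$ and $\rho_0=1/\Delta u_0$ is denoted by $\E_0$, and we set
\[
A=\|u_0-u_\infty\|_2,\qquad B=\|\nabla(u_0-u_\infty)\|_2,\qquad s_0=g_0/4 .
\]

The following formal argument is only a guide to the proofs. A smooth solution satisfies
\[
\int_0^\infty\|v\|_2^2\,dt\le\E_0,\qquad \int_0^\infty\E\,dt\le\frac{A^2}{2},\qquad
\frac12\frac{d}{dt}\|\nabla(u-u_\infty)\|_2^2=-\io v\,(h-h_\infty)\,dx .
\]
We shall also prove an entropy estimate which gives
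\[
\iint_{\{w<s\}}v^2\,dxdt\le c\sqrt{s}\,\E_0\qquad(0<s\le s_0).
\]
Since $h=w^{-1/3}$ and $\frac13<\frac12$, this controls the integral of $hv^2$ where $h$ is large. Consequently a smooth solution can lose at most $c\E_0^{1/2}A$ of its Dirichlet energy. To reach the equilibrium it must lose $B^2/2$, which is impossible when $B^2\gg\E_0$. The main difficulty is to show that the missing energy is dissipated by $\nu$, and not merely by the zeros of $\rho$.

We use the notion of solution introduced in \cite{LX}.

\medskip
\noindent{\bf Definition 1.1.} A weak solution of \eqref{p1}--\eqref{p3} is a pair $(u,\rho)$ such that:
\begin{enumerate}
\item[(D1)] $0\le\rho\in W^{1,2}(\omt)$, $\rho^3\in L^\infty(0,T;W^{2,2}(\Omega))$, $1/\rho\in L^\infty(0,T;L^1(\Omega))$;
\item[(D2)] $u\in C([0,T];L^2(\Omega))$ and $\partial_tu,|\nabla u|\in L^\infty(0,T;L^2(\Omega))$;
\item[(D3)] $\Delta u=1/\rho+\nu$, where $\nu\in L^2(0,T;\Wm)$ is a finite non-negative measure on $\omt$ carried by $\{\rho=0\}$;
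\item[(D4)] $\partial_tu=\Delta\rho^3$ a.e., $u=b_0$ and $\rho=1/b_1$ on $\Sigma_T$, and $u(\cdot,0)=u_0$.
\end{enumerate}

\medskip
Sobolev functions are identified with their quasi-continuous representatives. The last requirement in (D3) is used only in the form $\rho^3\nu=0$, that is, $\int_0^T\langle\nu,\xi\rho^3\rangle\,dt=0$ for $\xi\in C_c^\infty(\omt)$. The one result we take from \cite{LX} is the existence part of its Theorem 1.1: \emph{under (H1)--(H3) a weak solution exists for every $T>0$.}

\subsection{Main results}
Our first theorem removes the condition $\nu=0$ from \cite[Theorem 1.1]{LX} and turns the inequality of \cite[Theorem 1.2]{LX} into an equality.

\begin{thm}\label{t1}
Assume (H1)--(H3), with $N$ arbitrary. For each $T>0$ problem \eqref{p1}--\eqref{p3} has exactly one weak solution. Two weak solutions with the same boundary data satisfy
\begin{equation}\label{contr}
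\|u_1(t)-u_2(t)\|_2^2+6\int_0^t\|\rho_1-\rho_2\|_2^2\,d\tau\le\|u_1(0)-u_2(0)\|_2^2 .
\end{equation}
Moreover, $\rho(\cdot,0)=\rho_0$ and
\begin{equation}\label{weakslope}
\iint_{\omt}\big(\xi\rho\,\partial_t\rho+\Delta\rho^3\,\Delta(\xi\rho^3)\big)\,dxdt=0
\end{equation}
for every $\xi\in C^\infty(\mathbb{R}^N\times\mathbb{R})$ vanishing on $\Sigma_T$. Thus $\rho$ is a weak solution of \eqref{slope} in the sense of \cite[Definition 1.2]{LX}.
\end{thm}

We may therefore speak of the solution on $\Omega\times(0,\infty)$. Call the data \emph{radial} if $N\ge2$, $\Omega$ is a ball or a spherical shell centered at the origin, and $u_0$ depends only on $|x|$. Our principal result is the following.

\begin{thm}\label{t2}
There is a constant $c_*=c_*(\Omega,g_0,g_1)$ with the following property. If (H1)--(H3) hold and
\begin{equation}\label{crit}
\|\nabla(u_0-u_\infty)\|_2^2>c_*\,\E_0,
\end{equation}
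then there is a finite $T$ such that:
\begin{enumerate}
\item[(S1)] $\Delta u\notin L^2(\omt)$; in particular, $\operatorname{ess\,inf}_{\omt}\rho=0$;
\item[(S2)] either $\nu\ne0$ in $\omt$, or $\nabla(u-u_\infty)$ is unbounded in $\omt$;
\item[(S3)] if $N=1$ or the data are radial, then $\nu\neq0$ in $\omt$. More precisely, for a set of times $t<T$ of positive measure, $\nu(t)$ gives positive mass to a point if $N=1$, and to a sphere $\{|x|=r\}$ if $N\ge2$.
\end{enumerate}
\end{thm}

Condition \eqref{crit} can be met in every domain. Take $b_0=0$, $b_1=1$ and $\Delta u_0=1+\chi$ with $0\le\chi\in C_c^\infty(\Omega)$. Then $B=\|\chi\|_{-1}$ and $\E_0\le\|\chi\|_1$, so \eqref{crit} holds for all large multiples of any $\chi\not\equiv0$. If $N\ge2$, a Dirac mass does not belong to $\Wm$, so \eqref{crit} also holds for sufficiently concentrated bumps of arbitrarily small mass $\|\chi\|_1$. In particular, \emph{on a ball of any dimension there are $C^\infty$ data for which no global weak solution with $\nu=0$ exists.} For these data and large $T$, the uniqueness class of \cite{LX} is empty.

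In the physical dimensions the singularities are transient.

\begin{thm}\label{t3}
Under (H1)--(H3) we have $\|\rho^3(t)-G\|_{W^{2,2}(\Omega)}\le cA/t$ for a.e.\ $t>0$. If $N\le3$, there are $c_1,\lambda>0$, depending only on $\Omega,g_0,g_1$, such that for a.e.\ $t>T_*=c_1A$
\[
\nu(t)=0,\qquad \rho^3(t)\ge g_0/2,\qquad \|u(t)-u_\infty\|_2\le Ae^{-\lambda(t-T_*)} .
\]
\end{thm}

Several tools are adapted from earlier work. The monotonicity and chain rule arguments, and the rate $1/t$, follow the theory of convex gradient flows \cite{Br}, whose relevance here was noted in \cite{LX} and exploited in \cite{GLLX}. Our entropy estimate is a shifted and truncated endpoint version of the entropy inequalities for thin films \cite{BBD,DGG}; see also \cite{LX2}. The bound (P2) below is a penalized Lewy--Stampacchia inequality \cite{LS}.

Section 2 contains two lemmas and a penalized obstacle problem, which takes the place of the Dirichlet energy. Theorem \ref{t1} is proved in Section 3, and the other two theorems in Section 4.

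\section{Preparatory lemmas and a penalized problem}
For $\ep>0$ let $R_\ep=(I-\ep^2\Delta)^{-1}:\Wm\to\Wo$. This operator preserves order. We begin with some standard facts.

\begin{lem}
Let $m\in\Wm$ be a finite non-negative measure.
\begin{enumerate}
\item[(L1)] $m$ vanishes on sets of zero capacity, each $\zeta\in\Wo$ is $m$-integrable, and $\langle m,\zeta\rangle=\io\zeta\,dm$. Every measure between $0$ and $m$ lies in $\Wm$.
\item[(L2)] $\io R_\ep m\,dx\le m(\Omega)$. As $\ep\to0$, $R_\ep m\to m$ in $\Wm$, and also in $L^p(\Omega)$ if $m\in L^p(\Omega)$, $p=1,2$.
\item[(L3)] If $U\subset\Omega$ is open, $\zeta\in W^{1,2}_{\rm loc}(U)$, $g\in L^2(U)$ and $-\Delta\zeta+g\le m$ in $U$, then $-\Delta\zeta^++g1_{\{\zeta>0\}}\le m$ in $U$.
\item[(L4)] $\|z\|_{W^{2,2}(\Omega)}\le c\|\Delta z\|_2$ for $z\in V$, and $\|\zeta/d\|_4\le c\|\nabla\zeta\|_4$ for $\zeta\in W_0^{1,4}(\Omega)$, where $d$ is the distance to $\partial\Omega$.
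\end{enumerate}
\end{lem}

For (L1) see \cite{BB}. In (L2), the inequality follows from $R_\ep1\le1$, the convergence in Hilbert spaces from the spectral theorem, and the convergence in $L^1$ by splitting $m=\min(m,n)+(m-n)^+$. Item (L3) is Kato's inequality: test with $\xi\min(n\zeta^+,1)$, where $0\le\xi\in C_c^\infty(U)$, and let $n\to\infty$. Item (L4) consists of the Calder\'on--Zygmund and Hardy inequalities \cite{GT,M}.

The next lemma allows us to use nonlinear functions of $w$ as test functions. Its first step is the classical argument behind Maz'ya's truncation inequality \cite{M}.

\begin{lem}\label{trunc}
Let $w\ge0$ and $w-G\in V$. Then
\begin{equation}\label{tr1}
\int_{\{w\le3s_0\}}\big(|D^2w|^2+|\nabla w|^4\big)dx\le c\|\Delta w\|_2^2 .
\end{equation}
Let $F\in C^\infty([0,\infty))$ be such that $a=F'$ vanishes on $[2s_0,\infty)$. Then $F(w)-F(2s_0)\in V$, $\|\Delta F(w)\|_2\le C_F\|\Delta w\|_2$, and
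\begin{equation}\label{tr2}
\begin{split}
3\io\Delta w\,\Delta F(w)\,dx=\io\Big[&a(w)\big((\Delta w)^2+2|D^2w|^2\big)+a''(w)|\nabla w|^4\\
&+2a'(w)\big(|\nabla w|^2\Delta w+2D^2w\nabla w\cdot\nabla w\big)\Big]dx .
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Put $z=w-G$, so that $0\le z^-\le g_1$, and let $q_n=\min(|\nabla z|^2,n)$. The field $q_n\nabla z$ is in $W^{1,2}(\Omega)$, and its divergence is at most $cq_n|D^2z|$ in absolute value. Hence
\[
\int_{\{z<0\}}q_n^2\,dx\le-\io q_n\nabla z\cdot\nabla z^-dx=\io z^-\operatorname{div}(q_n\nabla z)\,dx\le c\int_{\{z<0\}}q_n|D^2z|\,dx .
\]
Apply the Cauchy--Schwarz inequality, let $n\to\infty$, and use (L4). The result is
\[
\|\nabla z^-\|_4^4+\|z^-/d\|_4^4+\|D^2z\|_2^2\le c\|\Delta w\|_2^2 .
\]
On $\{w\le3s_0\}$ we have $z^-\ge s_0$. Since $G$ is bounded and harmonic, $|D^2G|^2+|\nabla G|^4\le cd^{-4}\le c(z^-/d)^4$ on this set. This proves \eqref{tr1}, and the first two assertions about $F(w)$ follow by the chain rule.

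Choose a smooth non-decreasing function $\Theta$ with $\Theta(r)=r$ for $r\le2s_0$ and $\Theta$ constant for $r\ge3s_0$. Neither side of \eqref{tr2} changes if $w$ is replaced by $\Theta(w)$. By \eqref{tr1}, $\Theta(w)\in W^{2,2}\cap W^{1,4}\cap L^\infty$. The trace of $w$ is at least $4s_0$, so $\Theta(w)-\Theta(3s_0)$ and $\nabla\Theta(w)=\Theta'(w)\nabla w$ have zero trace. We can thus extend $\Theta(w)$ by a constant and mollify. It remains to check \eqref{tr2} on $\mathbb{R}^N$ for a smooth $w\geq0$ with compactly supported gradient. For such $w$, the integrand on the right minus $3\Delta w\,\Delta F(w)$ is the divergence of
\[
a'(w)|\nabla w|^2\nabla w-2a(w)\big(\Delta w\,\nabla w-D^2w\,\nabla w\big).\qedhere
\]
\end{proof}

We now introduce the penalized problem. For $\psi\in L^2(\Omega)$ set
\begin{equation}\label{J}
J_\ep(\psi)=\min_{z\in\Wo}\Big(\frac12\|\nabla z\|_2^2+\frac1{2\ep^2}\|(\psi-z)^+\|_2^2\Big).
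\end{equation}
The functional is coercive and strictly convex in $z$. Its minimizer solves
\begin{equation}\label{EL}
-\Delta z=f,\qquad f=f_\ep[\psi]:=\ep^{-2}(\psi-z)^+ .
\end{equation}
In particular $z\ge0$. Note that $J_\ep(0)=0$.

\begin{prop}\label{pen}
The following hold.
\begin{enumerate}
\item[(P1)] $J_\ep$ is of class $C^1$ on $L^2(\Omega)$, with gradient $f_\ep[\psi]$. For $0\le\eta\in L^2(\Omega)$,
\[
\io\eta\psi\,dx\le\big(2J_\ep(\psi)\big)^{1/2}\big(\|\eta\|_{-1}^2+\ep^2\|\eta\|_2^2\big)^{1/2}.
\]
\item[(P2)] If $\psi\in\Wo$ and $-\Delta\psi\le m$, with $m$ as in Lemma 2.1, then $f\in\Wo$ and $f-\ep^2\Delta f\le m$. Hence $f\le R_\ep m$.
\item[(P3)] Let $\psi\in\Wo\cap C(\overline\Omega)$ and $\delta,K\ge0$. Suppose that for each $x_0$ with $\psi(x_0)>0$ there is a $p\in\mathbb{R}^N$ such that
\begin{equation}\label{cone}
\psi(x)\ge\psi(x_0)+p\cdot(x-x_0)-\delta|x-x_0|-K|x-x_0|^2\quad\text{on }\overline\Omega .
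\end{equation}
Then $\ep f\le(N+1)\delta+2NK\ep$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\psi,\psi'\in L^2(\Omega)$ we have
\[
0\le J_\ep(\psi')-J_\ep(\psi)-\io f_\ep[\psi](\psi'-\psi)\,dx\le\frac1{2\ep^2}\|\psi'-\psi\|_2^2 .
\]
The lower bound follows from \eqref{EL} and the joint convexity of the functional in $(\psi,z)$. The upper bound follows by using the minimizer for $\psi$ as a competitor for $\psi'$. Thus $J_\ep$ is convex and Fr\'echet differentiable, hence $C^1$. The inequality in (P1) comes from $\psi\le z+(\psi-z)^+$.

For (P2), note that $-\Delta(\psi-z)+f\le m$ and apply (L3).

To prove (P3), observe that $z-\ep^2\Delta z=z+(\psi-z)^+\ge\psi$, so $z\ge R_\ep\psi$. Suppose $\psi(x_0)>0$ and let
\[
\beta(x)=\psi(x_0)+p\cdot(x-x_0)-\delta\sqrt{|x-x_0|^2+\ep^2}-K|x-x_0|^2-N\delta\ep-2NK\ep^2 .
\]
Then $\beta-\ep^2\Delta\beta\le\psi$ in $\Omega$ and $\beta\le0$ on $\partial\Omega$. Therefore $\beta$ lies below the continuous function $R_\ep\psi$, and
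\[
\psi(x_0)-R_\ep\psi(x_0)\le(N+1)\delta\ep+2NK\ep^2 .
\]
This gives the bound on $\{\psi>0\}$. Elsewhere $f=0$, because $z\ge0$.
\end{proof}

\section{Proof of Theorem \ref{t1}}
By a \emph{state} we mean a pair $(u,\rho)$ of functions on $\Omega$ such that $u-u_\infty\in\Wo$, $\rho\ge0$, $w-G\in V$, $h\in L^1(\Omega)$, and $\nu=\Delta u-h$ is a finite non-negative measure with $\io w\,d\nu=0$. Both $(u_0,\rho_0)$ and $(u_\infty,G^{1/3})$ are states. By (L1), any two states satisfy $w_i\in L^1(\mu_j)$ and
\begin{equation}\label{ibp}
\io(u_1-u_2)\Delta\zeta\,dx=\io\zeta\,d(\mu_1-\mu_2)\qquad\text{for }\zeta\in V .
\end{equation}

Let $(u,\rho)$ be a weak solution. Call $t>0$ \emph{good} if $(u(t),\rho(t))$ is a state and $u$, as a map into $L^2(\Omega)$, has derivative $v(t)$ at $t$. By (D1)--(D4) almost every $t$ is good. Since $u$ is Lipschitz with values in $L^2(\Omega)$, the norms $\|v(t)\|_2$ are bounded over the good times in $(0,T)$. To $t=0$ we assign the state $(u_0,\rho_0)$.

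The first proposition shows that the singular parts have a favorable sign.

\begin{prop}\label{mono}
Any two states satisfy
\[
\io(u_1-u_2)(v_1-v_2)\,dx\le-3\|\rho_1-\rho_2\|_2^2 .
\]
\end{prop}

\begin{proof}
Take $\zeta=w_1-w_2$ in \eqref{ibp}. Since $\io w_i\,d\nu_i=0$, the left-hand side equals
\[
\io(\rho_1^3-\rho_2^3)\Big(\frac1{\rho_1}-\frac1{\rho_2}\Big)dx-\io w_1\,d\nu_2-\io w_2\,d\nu_1 .
\]
The last two integrals are non-negative. As in \cite[Lemma 2.1]{LX}, the first integrand is $-(\rho_1-\rho_2)^2(1+\rho_1/\rho_2+\rho_2/\rho_1)\le-3(\rho_1-\rho_2)^2$.
\end{proof}

Next we prove a chain rule that remains valid in the presence of $\nu$.

\begin{prop}\label{chain}
Let $F$ be Lipschitz and non-decreasing on $[0,\infty)$, with $F(0)=0$. Let $\xi\ge0$ and $\gamma$ be bounded continuous functions on $\Omega$. Assume that there is a constant $C$ such that, for every state, $\zeta=\xi F(w)-\gamma$ belongs to $V$ and $\|\Delta\zeta\|_2\le C(1+\|v\|_2)$. Put
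\[
S(\rho)=\int_0^\rho\frac{F(r^3)}{r^2}\,dr,\qquad H=\io\xi S(\rho)\,dx+\io\gamma\,d\mu .
\]
Then any two states satisfy
\begin{equation}\label{sub}
H_2-H_1\ge-\io(u_2-u_1)\Delta\zeta_1\,dx,
\end{equation}
and along a weak solution
\begin{equation}\label{ch}
H(t)+\int_0^t\!\!\io v\,\Delta\zeta\,dxd\tau=H(0)\qquad\text{for every good }t .
\end{equation}
\end{prop}

\begin{proof}
The function $h\mapsto S(1/h)$ has the non-decreasing derivative $-F(h^{-3})$, so it is convex. Also $F(w_1)=0$ a.e.\ with respect to $\nu_1$. Thus
\begin{align*}
H_2-H_1&\ge-\io\xi F(w_1)(h_2-h_1)\,dx+\io\gamma\,d(\mu_2-\mu_1)\\
&=-\io\zeta_1\,d(\mu_2-\mu_1)+\io\xi F(w_1)\,d\nu_2 ,
\end{align*}
and \eqref{sub} follows from \eqref{ibp}.

Using \eqref{sub} in both directions, we see that $H$ is Lipschitz on the set consisting of $0$ and the good times. Extend it to a Lipschitz function on $[0,T]$, and let $t$ be a good time at which the extension is differentiable. Apply \eqref{sub} to the states at $t$ and at a good time $t'$, and divide by $t'-t$. Letting $t'\to t$ from each side gives $H'(t)=-\io v\Delta\zeta\,dx$. Now integrate.
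\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Existence is the result of \cite{LX} quoted above. Since $\partial_tu_i=v_i$, integrating Proposition \ref{mono} in time gives \eqref{contr}, and hence uniqueness. The same proposition gives, for good $t$,
\[
3\|\rho(t)-\rho_0\|_2^2\le\|u(t)-u_0\|_2\,\|v(t)-\Delta\rho_0^3\|_2\le Ct .
\]
Thus $\rho(\cdot,0)=\rho_0$.

Let $\xi\in C^2(\overline\Omega)$ vanish on $\partial\Omega$, and put $M=\|\xi\|_\infty$. Apply Proposition \ref{chain} with $F(r)=r$ and $\gamma=MG$, first with the weight $\xi+M$ and then with the weight $M$. The corresponding functions $\zeta$ are $\xi w+M(w-G)$ and $M(w-G)$, both in $V$. Subtracting the two identities yields
\[
\frac12\io\xi\rho^2(t)\,dx+\int_0^t\!\!\io\Delta w\,\Delta(\xi w)\,dxd\tau=\frac12\io\xi\rho_0^2\,dx .
\]
Since $\rho\in W^{1,2}(\omt)$, we may differentiate to get
\[
\io\big(\xi\rho\,\partial_t\rho+\Delta w\,\Delta(\xi w)\big)dx=0\qquad\text{for a.e. }t .
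\]
The admissible $\xi$ form a separable subspace of $C^2(\overline\Omega)$, so the exceptional set of times can be chosen independently of $\xi$. We may therefore take $\xi=\xi(\cdot,t)$ and integrate in $t$, which gives \eqref{weakslope}.
\end{proof}

\section{Proof of Theorems \ref{t2} and \ref{t3}}
From now on $(u,\rho)$ is the solution on $\Omega\times(0,\infty)$. The first two propositions justify the estimates of Section 1.2. The next two supply a substitute for the Dirichlet energy identity.

\begin{prop}\label{en}
Every state satisfies
\begin{equation}\label{coer}
\int_{\{w\ge s_0\}}(h-h_\infty)^2dx+\int_{\{w\le2s_0\}}h\,dx+\nu(\Omega)\le c\,\E .
\end{equation}
For good $T$ we have
\begin{equation}\label{en1}
\E(T)+\int_0^T\|v\|_2^2\,dt=\E_0,\qquad T\E(T)\le\int_0^T\E\,dt\le\frac{A^2}{2} .
\end{equation}
Moreover, $u(T)\rightharpoonup u_\infty$ in $L^2(\Omega)$ as $T\to\infty$ through good times.
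\end{prop}

\begin{proof}
With $q=h/h_\infty$, formula \eqref{energy} reads
\[
\E=\io G^{2/3}\,\frac{(q-1)^2(2q+1)}{2q^2}\,dx+\io G\,d\nu .
\]
We have $q^3\le g_1/s_0$ where $w\ge s_0$, and $q^3\ge2$ where $w\le2s_0$. This gives \eqref{coer}.

Take $F(r)=r$, $\xi=1$, $\gamma=G$ in Proposition \ref{chain}. Then $H-\E$ is a constant and $\Delta\zeta=v$, so \eqref{ch} is the identity in \eqref{en1}. In particular $\E$ is non-increasing. If the second state in \eqref{sub} is the equilibrium, we obtain
\[
\frac12\frac{d}{dt}\|u-u_\infty\|_2^2+\E\le0 .
\]
This proves the rest of \eqref{en1} and shows that $u(T)$ is bounded in $L^2(\Omega)$.

By \eqref{coer}, the total variation of $\mu(T)-h_\infty$ is at most $c(\E(T)^{1/2}+\E(T))$, which tends to zero. If $\zeta\in V$ and $\Delta\zeta$ is bounded, then $\zeta$ is bounded, and \eqref{ibp} gives $\io(u(T)-u_\infty)\Delta\zeta\,dx\to0$. Such $\Delta\zeta$ are dense in $L^2(\Omega)$.
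\end{proof}

Since $h<h_\infty$ implies $w>s_0$, we also obtain, at good times and at $t=0$,
\begin{equation}\label{mass}
\|(h_\infty-h)^+\|_2^2\le c\,\E,\qquad \mu(\Omega)\le c(1+\E_0).
\end{equation}

\begin{prop}\label{ent}
For $0<s\le s_0$ the following bounds hold, the integrals being taken over subsets of $\Omega\times(0,\infty)$:
\begin{align}
\iint_{\{w<s\}}\big(|D^2w|^2+s^{-2}|\nabla w|^4\big)\,dxdt&\le cs^{1/2}\E_0,\label{e1}\\
\iint_{\{w<s\}}w^{-1/3}v^2\,dxdt&\le cs^{1/6}\E_0,\label{e2}\\
\iint_{\{s\le w<s_0\}}\big(w^{-1}v^2+w^{-3}|\nabla w|^4\big)\,dxdt&\le cs^{-1/2}\E_0.\label{e3}
\end{align}
\end{prop}

\begin{proof}
Fix a smooth $\theta$ with $0\le\theta\le1$, $\theta=1$ on $[0,s_0]$ and $\theta=0$ on $[2s_0,\infty)$. For $\sigma>0$ let
\[
a(r)=\theta(r)(r+\sigma)^{-1/2},\qquad F(r)=\int_0^ra,\qquad \gamma=F(2s_0)\le2\sqrt{2s_0}.
\]
By Lemma \ref{trunc}, Proposition \ref{chain} applies with $\xi=1$. We have
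\[
H-|\Omega|S(\infty)=\io\int_{\rho(x)}^\infty\frac{\gamma-F(r^3)}{r^2}\,dr\,dx+\gamma\nu(\Omega).
\]
The inner integral lies between $0$ and $\gamma h1_{\{w\le2s_0\}}$. By \eqref{coer}, the whole expression lies between $0$ and $c\E$. Hence \eqref{ch} gives, for good $T$,
\begin{equation}\label{e4}
\iint_{\omt}\Delta w\,\Delta F(w)\,dxdt\le c\,\E_0 .
\end{equation}
Set
\[
M_\sigma=D^2w-\frac{\nabla w\otimes\nabla w}{2(w+\sigma)} .
\]
On $\{w<s_0\}$ we have $2a'=-a/(w+\sigma)$ and $4a''=3a/(w+\sigma)^2$. The integrand on the right of \eqref{tr2} is therefore equal on this set to
\[
(w+\sigma)^{-1/2}\big((\operatorname{tr}M_\sigma)^2+2|M_\sigma|^2\big).
\]
On $[s_0,2s_0]$ the functions $a,a',a''$ are bounded independently of $\sigma$. By \eqref{tr1} and \eqref{en1}, the set $\{w\ge s_0\}$ contributes at most $c\E_0$ in absolute value to the time integral of the right side of \eqref{tr2}. Thus \eqref{e4} implies
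\[
\iint_{\{w<s_0\}}(w+\sigma)^{-1/2}|M_\sigma|^2\,dxdt\le c\,\E_0\qquad\text{for all }\sigma>0 .
\]
Taking $\sigma=s$ and $\sigma=2s$, we find that the integral of $|M_s|^2+|M_{2s}|^2$ over $\{w<s\}$ is at most $cs^{1/2}\E_0$. On this set
\[
|M_{2s}-M_s|=\frac{s|\nabla w|^2}{2(w+s)(w+2s)}\ge\frac{|\nabla w|^2}{12s},\qquad |D^2w|\le|M_s|+\frac{|\nabla w|^2}{2s} .
\]
This proves \eqref{e1}. Since $w>0$ a.e., \eqref{e2} and \eqref{e3} follow by summing \eqref{e1} over dyadic layers $\{r/2\le w<r\}$.
\end{proof}

For a good time $T$ we put
\[
\Psi(t)=u(T)-u(t),\qquad k(t)=\big(h(t)-h(T)\big)^+ .
\]
Then $\Psi(t)\in\Wo$ and
\begin{equation}\label{super}
-\Delta\Psi(t)\le k(t)+\nu(t)\le\mu(t)\qquad\text{for good }t<T .
\end{equation}
We claim that
\begin{equation}\label{vk}
\iint_{\omt}|v|k\,dxdt\le c\,\E_0^{1/2}A .
\end{equation}
On $\{w<s_0\}$ we use $|v|k\le(w^{-1/3}v^2)^{1/2}h^{1/2}$, together with \eqref{e2}, \eqref{coer} and \eqref{en1}. On $\{w\ge s_0\}$ we use $k\le|h-h_\infty|+(h_\infty-h(T))^+$. The integral of $k^2$ over this set is then at most $c\int_0^T\E\,dt+cT\E(T)\le cA^2$, while that of $v^2$ is at most $\E_0$. This proves \eqref{vk}.

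The next proposition is the main step. It gives conditions under which no dissipation concentrates on the zeros of $\rho$.

\begin{prop}\label{key}
Let $f_\ep\ge0$ be measurable on $\omt$, with $f_\ep(t)\in\Wo$ and $f_\ep-\ep^2\Delta f_\ep\le k+\nu$ for a.e.\ $t$. Suppose that, for some constant $L$,
\begin{equation}\label{hyp}
\ep f_\ep\le L\qquad\text{and}\qquad \lim_{\ep\to0}\ \ep\iint_{\omt}f_\ep^2\,dxdt=0 .
\end{equation}
Then
\begin{equation}\label{lim}
\limsup_{\ep\to0}\iint_{\omt}|v|f_\ep\,dxdt\le\iint_{\omt}|v|k\,dxdt .
\end{equation}
\end{prop}

\begin{proof}
We write $f=f_\ep$ and take $\ep$ small. Constants $C$ may depend on the solution, $T$ and $L$, but not on $\ep$ or on the parameters $\Lambda,\sigma$ below. Note that $f\le R_\ep(k+\nu)$, so $\io f\,dx\le\mu(\Omega)\le C$ by (L2) and \eqref{mass}.

We first prove a weighted estimate. Let
\[
y=w+\ep^2,\qquad \omega=\min\{y/\ep,\ y^{1/3},\ s_0^{1/3}\}.
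\]
Then $|\nabla\omega|\le\omega y^{-1}|\nabla w|1_{\{w<s_0\}}$. Test the inequality $f-\ep^2\Delta f\le\mu$ with $f\omega\in\Wo$. Two applications of Young's inequality give
\begin{align*}
\io f^2\omega\,dx&\le\frac{\ep^2}4\int_{\{w<s_0\}}f^2\omega\frac{|\nabla w|^2}{y^2}\,dx+\io f\omega\,d\mu\\
&\le\frac12\io f^2\omega\,dx+\ep^4\int_{\{w<s_0\}}f^2\omega\frac{|\nabla w|^4}{y^4}\,dx+\io f\omega\,d\mu .
\end{align*}
Since $\ep^4f^2\omega\le L^2\ep y$, the time integral of the middle term is at most
\[
L^2\ep\iint_{\{w<s_0\}}\frac{|\nabla w|^4}{(w+\ep^2)^3}\,dxdt\le C,
\]
by \eqref{e1} and \eqref{e3} with $s=\ep^2$. On $\{w\le\ep^2\}$, which carries $\nu$, we have $f\omega\le2L$. On the complement, $h\omega\le2$. Hence $\io f\omega\,d\mu\le2L\mu(\Omega)+2\io f\,dx\le C$. We conclude that
\begin{equation}\label{wt}
\iint_{\omt}f^2\omega\,dxdt\le C .
\end{equation}

Now fix $\Lambda>1$ and $\sigma\in(0,s_0)$, and split $\omt$ into
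\[
Q_1=\{w<\Lambda\ep^2\},\qquad Q_2=\{\Lambda\ep^2\le w<\sigma\},\qquad Q_3=\{w\ge\sigma\}.
\]
By \eqref{e1} and \eqref{hyp},
\[
\iint_{Q_1}|v|f\,dxdt\le C\Lambda^{1/4}\Big(\ep\iint_{\omt}f^2\,dxdt\Big)^{1/2}\longrightarrow0 .
\]
On $Q_2$ we have $1/\omega\le\ep w^{-1}+w^{-1/3}$. So \eqref{wt}, \eqref{e2} and \eqref{e3} give
\[
\iint_{Q_2}|v|f\,dxdt\le C\Big(\iint_{Q_2}\frac{v^2}{\omega}\,dxdt\Big)^{1/2}\le C\big(\Lambda^{-1/2}+\sigma^{1/6}\big)^{1/2}.
\]
It remains to treat $Q_3$, which does not depend on $\ep$. At a good time $(\sigma-w)^+\in\Wo$, and (L1), (L2) yield
\[
\io\min(w,\sigma)R_\ep\nu\,dx\le\sigma\nu(\Omega)-\big\langle R_\ep\nu,(\sigma-w)^+\big\rangle\longrightarrow\io\min(w,\sigma)\,d\nu=0 .
\]
By dominated convergence in $t$, it follows that
\[
(f-k)^+\le|R_\ep k-k|+R_\ep\nu\longrightarrow0\quad\text{in }L^1(Q_3).
\]
On $Q_3$ we have $\omega\ge\sigma^{1/3}$ for small $\ep$. By \eqref{wt}, $(f-k)^+$ is bounded in $L^2(Q_3)$, and so it tends to zero weakly in that space. Hence $\iint_{Q_3}|v|(f-k)^+\,dxdt\to0$. Add the three contributions, and let $\Lambda\to\infty$ and $\sigma\to0$.
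\end{proof}

We apply this to the three situations that Theorem \ref{t2} excludes.

\begin{prop}\label{tame}
Suppose that one of the following holds:
\begin{enumerate}
\item[(R1)] $\Delta u\in L^2(\omt)$ for every $T$;
\item[(R2)] $\nu=0$, and $\nabla(u-u_\infty)$ is bounded on $\omt$ for every $T$;
\item[(R3)] $N=1$ or the data are radial, and for a.e.\ $t>0$ the measure $\nu(t)$ charges no point, respectively no sphere centered at the origin.
\end{enumerate}
Then for a.e.\ $T>0$ and all $0\le\eta\in L^2(\Omega)$,
\begin{equation}\label{abp}
\io\eta\,\big(u(T)-u_0\big)\,dx\le\|\eta\|_{-1}\Big(2\iint_{\omt}|v|k\,dxdt\Big)^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
Let $T$ be good. In case (R3) we also require that $\nu(T)$ have the property stated there. In each case we shall choose $\psi\in W^{1,\infty}(0,T;L^2(\Omega))$ with $\psi(T)=0$ such that, for a.e.\ $t$,
\begin{equation}\label{psi}
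|\partial_t\psi|\le|v|,\qquad\psi(t)\in\Wo,\qquad-\Delta\psi(t)\le k(t)+\nu(t).
\end{equation}
By \eqref{super}, $\psi=\Psi$ is one such function. Put $f_\ep(t)=f_\ep[\psi(t)]$. By (P2) it satisfies the differential inequality in Proposition \ref{key}, and by (P1)
\[
J_\ep(\psi(0))=-\iint_{\omt}f_\ep\,\partial_t\psi\,dxdt\le\iint_{\omt}|v|f_\ep\,dxdt .
\]
Thus, once \eqref{lim} is known, (P1) shows that $\io\eta\psi(0)\,dx$ is at most the right side of \eqref{abp}.

\emph{Case (R1).} Take $\psi=\Psi$. Here $\nu(t)$ is a function, and it vanishes because $w>0$ a.e. Since $k\le h\in L^2(\omt)$, we have $f_\ep\le R_\ep k\to k$ in $L^2(\omt)$. This gives \eqref{lim}.

\emph{Case (R2).} Take $\psi=\Psi$. Extended by zero, the functions $\Psi(t)$ are uniformly Lipschitz on $\mathbb{R}^N$. So (P3), with $p=0$ and $K=0$, gives $\ep f_\ep\le L$. For every $n>0$,
\[
\ep f_\ep^2\le L(R_\ep k-n)^++\ep nR_\ep k .
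\]
Since $R_\ep k\to k$ in $L^1(\omt)$, we get
\[
\limsup_{\ep\to0}\ \ep\iint_{\omt}f_\ep^2\,dxdt\le L\iint_{\omt}(k-n)^+\,dxdt .
\]
Letting $n\to\infty$ gives \eqref{hyp}, and Proposition \ref{key} applies.

\emph{Case (R3).} Write $r=x$ if $N=1$ and $r=|x|$ otherwise. For radial data the traces of $b_0$ and $b_1$ are rotation invariant by (H3), so the solution is radial by Theorem \ref{t1}. The $r$-derivative of $r^{N-1}\partial_r\Psi(t)$ is a constant multiple of the image of $\mu(T)-\mu(t)$ under $x\mapsto r$. For a.e.\ $t$ this measure has no atoms, and its total variation is uniformly bounded by \eqref{mass}. Also $\|\nabla\Psi(t)\|_2$ is bounded, by (D2). It follows that $\Psi(t)$ is $C^1$ on $\overline\Omega$ with a gradient bound independent of $t$, provided that in the case of a ball we remove a fixed neighborhood of the origin.

For an interval or a shell take $\psi=\Psi$. For a ball of radius $r_0$, with $N\ge2$, fix $\kappa>0$ and take
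\[
\psi=(\Psi-\kappa\Gamma)^+,\qquad\Gamma(r)=\int_r^{r_0}s^{1-N}ds .
\]
The Cauchy--Schwarz inequality gives $|\Psi|\le c\|\nabla\Psi\|_2\Gamma^{1/2}$, and $\Gamma\to\infty$ as $r\to0$. So $\psi$ vanishes in a neighborhood of the origin that does not depend on $t$. Since $\Gamma$ is harmonic away from the origin, \eqref{psi} follows from \eqref{super} and (L3).

In all these cases $\psi(t)$ is uniformly Lipschitz, and so $\ep f_\ep\le L$. Next fix $t$ and $\delta>0$. If $\psi(x_0)>0$, then \eqref{cone} holds with $p=\nabla\psi(x_0)$ and $K=0$ for $x$ within a distance of $x_0$ that does not depend on $x_0$. This is due to the uniform continuity of $\nabla\Psi(t)$. For the ball we use instead that of $\nabla(\Psi(t)-\kappa\Gamma)$ away from the origin, together with $\psi\ge\Psi-\kappa\Gamma$. Hence \eqref{cone} holds on all of $\overline\Omega$ for some $K=K(\delta,t)$. Since $\delta$ is arbitrary, (P3) shows that $\|\ep f_\ep(t)\|_\infty\to0$ for a.e.\ $t$. By dominated convergence,
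\[
\ep\iint_{\omt}f_\ep^2\,dxdt\le\int_0^T\|\ep f_\ep(t)\|_\infty\,\mu(t)(\Omega)\,dt\longrightarrow0 .
\]
So Proposition \ref{key} applies again. For the ball we finish by letting $\kappa\to0$, since $\psi(0)$ then increases to $(u(T)-u_0)^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Each of (S1)--(S3) persists when $T$ increases. So if no $T$ has all three properties, one of them fails for every $T$, and one of (R1)--(R3) holds. It suffices to show that this forces $B^2\le c\,\E_0$.

Write $e=\E_0^{1/2}$. Insert \eqref{vk} in \eqref{abp} and let $T\to\infty$. By Proposition \ref{en} and Poincar\'e's inequality $A\le cB$,
\begin{equation}\label{fin}
\io\eta\,(u_\infty-u_0)\,dx\le c\|\eta\|_{-1}(eB)^{1/2}\qquad\text{for }0\le\eta\in L^2(\Omega).
\end{equation}
Choose
\[
\eta=(\Delta u_0-h_\infty)^+=\Delta(u_0-u_\infty)+(h_\infty-\Delta u_0)^+ .
\]
By \eqref{mass}, the last term has $L^2$ norm at most $ce$. Hence $\|\eta\|_{-1}\le B+ce$, and the left side of \eqref{fin} is at least $B^2-ceB$. Therefore
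\[
B^2\le ceB+c(B+e)(eB)^{1/2}.
\]
Either $B\le e$, or the right side is at most $ce^{1/2}B^{3/2}$. In both cases $B\le ce$, as required.

For the last assertion in (S1), note that a positive lower bound for $\rho$ on $\omt$ would give $\nu=0$ and $\Delta u\in L^\infty(\omt)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By Proposition \ref{mono}, $\|u(t+\tau)-u(t)\|_2$ is non-increasing in $t$ for each $\tau>0$. Hence $\|v(t)\|_2$ is non-increasing on the good times. For good $\tau<t$, \eqref{en1} then gives $(t-\tau)\|v(t)\|_2^2\le\E(\tau)$. Integrating in $\tau$ we obtain $\|v(t)\|_2\le A/t$, and the first assertion follows from (L4).

If $N\le3$, then $W^{2,2}(\Omega)\subset C(\overline\Omega)$. For a suitable $c_1$ we thus have $|w(t)-G|\le g_0/2$ in $\Omega$ at all good times $t>c_1A$. At these times $\nu(t)=0$, and
\[
\|u-u_\infty\|_2\le c\|h-h_\infty\|_2\le c\|\rho-G^{1/3}\|_2 .
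\]
Proposition \ref{mono}, with the equilibrium as second state, now gives
\[
\frac{d}{dt}\|u-u_\infty\|_2^2\le-2\lambda\|u-u_\infty\|_2^2\qquad\text{for a.e. }t>T_* .
\]
Since $\|u(T_*)-u_\infty\|_2\le A$, the theorem follows.
\end{proof}

We close with two comments. The exponent $3$ enters decisively in \eqref{e2}. For $\partial_tw+w^n\Delta^2w=0$ the weight $w^{-1/3}$ would become $w^{1-n}$, and the corresponding dyadic sum converges precisely when $n<3/2$, the threshold found in \cite{Be}. Also, symmetry was used only to verify \eqref{hyp}. For non-radial data in dimension $N\ge2$ we have not excluded the second alternative in (S2), and we do not know whether \eqref{crit} forces $\nu\ne0$ in that generality.

\end{document}
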